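\documentclass[10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\addtokomafont{sectioning}{\rmfamily}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label={\normalfont(\alph*)},itemsep=1pt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\sVect}{\mathbf{sVect}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\chr}{\operatorname{char}}
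\newcommand{\df}{\operatorname{def}}

\begin{document}

\begin{center}
{\Large\textbf{The Range of the Orbifold Construction\\[0.5ex] for Topological Field Theories}}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent\textbf{Abstract.}
We determine the maps of target spaces along which homotopy quantum field theories of dimension $n\ge3$ over a field $K$ can be pushed forward. The homotopy fibers must have finitely many components, their groups $\pi_1,\dots,\pi_{n-1}$ must be finite of order invertible in $K$, and $\pi_n\otimes K$ must vanish. Under these conditions we construct a pushforward and prove its composition law. If they fail, then for some input, after a base change, no field theory has the required state spaces. The converse rests on new topological field theories with nilpotent local operators. For ungraded vector spaces in characteristic zero and $n\ge4$, the necessity of the condition on $\pi_n$ is shown to be equivalent to the existence of such a theory, which we leave open.
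\end{abstract}

\tableofcontents

\section{Introduction and summary}

To gauge a finite symmetry, one sums over background fields and passes to invariant states. Schweigert and Woike \cite{SW19} turned this recipe into a functor on homotopy quantum field theories in the sense of Turaev \cite{Tu}. For a morphism $G\to H$ of finite groups and a field of characteristic zero, they push a theory with target $BG$ forward to a theory with target $BH$, and they prove that this is compatible with composition. The new state spaces are spaces of parallel sections. At the end of their article they point out that a pushforward along a general map of target spaces is harder to obtain.

The construction has since been lifted to once-extended theories \cite{SW20}. Building on the finite path integrals of \cite{Qu,FHLT}, Reutter and Schommer-Pries \cite{RS} integrate theories in characteristic zero along maps with $\pi$-finite fibers, allowing also tangential structures. This is the closest earlier result. Related formalisms appear in \cite{Ha,ASY}, and a pushforward for three-dimensional state sums in \cite[Appendix]{TV}.

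These constructions use finite sums with denominators. When a sum is infinite or a denominator vanishes, the formula is meaningless, but a theory might still exist. For instance, two-dimensional $\Z/p$-gauge theory survives in characteristic $p$ after a rescaling, because the group algebra of $\Z/p$ is Frobenius. The present article decides when a pushforward exists by any means.

We consider $n$-dimensional theories with values in $\V$, the category $\Vect_K$ of vector spaces or the category $\sVect_K$ of super vector spaces over a field $K$. A \emph{weak pushforward} of a theory $Z$ along $f:S\to T$ is any theory with target $T$ whose bundles of state spaces are isomorphic to the bundles of parallel sections of $Z$ along $f$. Nothing is prescribed on bordisms other than cylinders. We call $f$ \emph{integrable} if weak pushforwards exist for all theories, along $f$ and along its base changes (Definition~\ref{def:weak}). Consider the following conditions on all homotopy fibers $F$ of $f$, at all base points:
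\begin{itemize}
\item[(F)] $\pi_0F$ is finite, and $\pi_kF$ is finite of order invertible in $K$ for $1\le k\le n-1$.
\item[(T)] $\pi_nF\otimes_\Z K=0$.
\end{itemize}

\begin{theorem}[Range of the pushforward]\label{thm:main}
Let $n\ge3$, let $K$ be any field and let $f:S\to T$ be any map.
\begin{enumerate}
\item If {\normalfont(F)} and {\normalfont(T)} hold, then $f$ is integrable. There is a canonical pushforward functor $f_*$. It commutes with base change, and with composition up to an explicit Euler theory, which is trivial for morphisms of groups.
\item Suppose that $\chr K>0$, or $\V=\sVect_K$, or $n=3$. Then $f$ is integrable if and only if {\normalfont(F)} and {\normalfont(T)} hold.
\item Suppose that $\chr K=0$, $\V=\Vect_K$ and $n\ge4$. If some $n$-dimensional topological field theory has a non-zero nilpotent local operator, then the criterion of {\normalfont(b)} holds. Otherwise $f$ is integrable if and only if {\normalfont(F)} holds.
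\end{enumerate}
For $n=2$, statement {\normalfont(a)} holds as well, and the criterion of {\normalfont(b)} holds for all $K$ and $\V$ if the fibers have finite fundamental groups.
\end{theorem}

Dimension one is settled in Example~\ref{ex:one}. We construct $f_*$ in Section~\ref{sec:push} in two steps:
\begin{enumerate}[label=(\arabic*)]
\item The group $\pi_nF$ acts through local operators. By (T), its invariants are cut out by an idempotent, and the resulting summand descends to the fiberwise $(n-1)$-type of $S$. No sum over $\pi_nF$ is taken, so this group may be infinite. Higher homotopy groups play no role.
\item The remaining fibers are $\pi$-finite, and we integrate over them as in \cite{Qu,SW19,RS}.
\end{enumerate}

The converse is the harder part, since a weak pushforward may be arbitrary on bordisms. We exhibit inputs whose parallel sections over a torus violate duality. For this we need theories with nilpotent local operators, which we construct in Section~\ref{sec:nil}.

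\begin{theorem}[Nilpotent local operators]\label{thm:nil}
There is a topological field theory $Y:\Cob(n)\to\V$ such that the algebra $Y(S^{n-1})$ contains a non-zero even nilpotent element in each of the following cases:
\begin{enumerate}
\item $\chr K>0$, $\V=\Vect_K$ and $n\ge2$;
\item $\chr K=0$, $\V=\sVect_K$ and $n\ge2$;
\item $\chr K=0$, $\V=\Vect_K$ and $n\in\{2,3\}$.
\end{enumerate}
\end{theorem}

Sawin \cite{Sa} decomposed every theory over an algebraically closed field into simple and nilpotent summands and gave nilpotent examples in dimension two. In dimension three, Rozansky--Witten theory provides a graded model for this behavior \cite{Ro}. Non-semisimple constructions such as the characteristic $p$ example in \cite[Section~7.3]{CGHP} are defined on only part of the bordism category. Our theories are defined on all of it. We know of no earlier examples as in (a) for $n\ge3$, as in (b) for $n\ge4$, or as in (c) for $n=3$. They are built from correspondences of cohomology groups, an idea that appears in \cite{FN,Do} and, for Hopf algebras, in \cite{Ki}.

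Let us record three consequences.
\begin{itemize}
\item For a morphism $\lambda$ of finite groups, in any dimension, the exact condition for integrability is that $|\ker\lambda|$ is invertible in $K$ (Corollary~\ref{cor:groups}).
\item If $\chr K$ divides $|G|$, the failure is already visible without base change: the invariant local operators of a $G$-equivariant theory need not form a Frobenius algebra (Proposition~\ref{prop:perm}).
\item The pushforward exists for fibers that are not $\pi$-finite, such as $K(\mathbb Q/\Z,n)$ in characteristic zero, $K(\mathbb Q,n)$ in characteristic $p$, and $S^{n+1}$ over any field.
\end{itemize}
We do not decide which alternative holds in Theorem~\ref{thm:main}~(c). All theories in this article are oriented and non-extended.

\section{Homotopy quantum field theories and their local operators}

Manifolds are smooth, compact and oriented, and maps of target spaces are replaced by fibrations. Except in Section~\ref{sec:groups}, we assume $n\ge2$.

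\subsection{Parallel sections along a map}

The category $T\text{-}\Cob(n)$ has as objects closed $(n-1)$-manifolds with a map to $T$, and as morphisms bordisms with such a map. A \emph{$T$-theory} is a symmetric monoidal functor $Z:T\text{-}\Cob(n)\to\V$ such that $Z(M,\psi)$ depends only on the homotopy class of $\psi$ relative $\partial M$. If $T$ is a point, we speak of an \emph{ordinary theory}.

We use two facts from \cite[Section~2.2]{SW19}, whose proofs apply to both choices of $\V$. First, evaluation on cylinders makes $\varphi\mapsto Z(\Sigma,\varphi)$ a flat vector bundle $\varrho^Z_\Sigma$ over $\Map(\Sigma,T)$, that is, a representation of its fundamental groupoid. Second, the \emph{intertwining property} holds: for $M:\Sigma_0\to\Sigma_1$, the maps $Z(M,\psi)$ form a morphism between the pullbacks of $\varrho^Z_{\Sigma_0}$ and $\varrho^Z_{\Sigma_1}$ to $\Map(M,T)$. Bent cylinders then show that $\varrho_\Sigma^Z$ has finite-dimensional fibers and that
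\begin{equation}\label{eq:dual}
\varrho^Z_{\overline\Sigma}\cong(\varrho^Z_\Sigma)^*,
\end{equation}
where $\overline\Sigma$ carries the opposite orientation.

For $f:S\to T$ and $\varphi:X\to T$, let $\Lift_f(\varphi)$ be the space of lifts of $\varphi$ to $S$. Let $\Lift_f(\varphi;\xi)$ be the subspace of lifts extending a given lift $\xi$ on a subcomplex of $X$.

\begin{definition}[Weak pushforward]\label{def:weak}
For an $S$-theory $Z$, let $\Par_fZ(\Sigma,\varphi)$ be the space of parallel sections of $\varrho^Z_\Sigma$ over $\Lift_f(\varphi)$. By homotopy lifting, these spaces form a flat vector bundle over $\Map(\Sigma,T)$. A \emph{weak pushforward} of $Z$ along $f$ is a $T$-theory $W$ such that $\varrho^W_\Sigma$ is isomorphic to this bundle for every $\Sigma$. The map $f$ is \emph{integrable} if for every $T'\to T$, every theory with target $S\times_TT'$ has a weak pushforward to $T'$.
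\end{definition}

Parallel sections over the total space of a fibration can be computed first along the fibers and then over the base. Hence, for a weak pushforward $W$ of $Z$ along $f$ and any $g:T\to U$,
\begin{equation}\label{eq:trans}
\Par_gW\cong\Par_{gf}Z .
\end{equation}

\subsection{Local operators}\label{sec:local}

Let $Z$ be an $S$-theory. For $s\in S$, let $B_s$ be the even part of $Z(S^{n-1},\mathrm{const}_s)$. The ball and the pair of pants make it a finite-dimensional commutative algebra, the algebra of \emph{local operators}. By the intertwining property, the $B_s$ form a flat bundle of algebras over $S$.

An element $b\in B_{\psi(x)}$ can be \emph{inserted} at an interior point $x$ of a bordism $(M,\psi)$. To do so, make $\psi$ constant on a ball around $x$ by collapsing that ball, remove the ball, and feed $b$ into the new boundary sphere. Insertions obey the following rules.
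\begin{itemize}
\item Moving $x$ along a path does not change the result if $b$ is transported along the image of the path. This follows from isotopy extension and the intertwining property. Since oriented embeddings of a ball with given center are isotopic, the choice of the ball is irrelevant for the same reason.
\item Two insertions at the same point multiply, and inserting $1$ has no effect. This follows by gluing in a pair of pants or a ball.
\item An element $\alpha\in\pi_n(S,s)$ defines $u_\alpha:=Z(D^n,\alpha)\in B_s$, and $u_{\alpha+\beta}=u_\alpha u_\beta$. Inserting $u_\alpha$ amounts to modifying $\psi$ by $\alpha$ inside the ball.
\end{itemize}
In particular, local operators act on the state space of a connected $\Sigma$ by insertion into the cylinder. We will refer to the following statement about $n$, $K$ and $\V$:
\begin{itemize}
\item[(N)] Some ordinary theory has a local operator $\nu\ne0$ with $\nu^2=0$.
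\end{itemize}

\section{The pushforward construction}\label{sec:push}

\subsection{Descent in the top degree}

Let $Z$ be an $S$-theory and let $F$ be the fiber of $f:S\to T$ through $s$. Denote by $I_s\subset B_s$ the ideal generated by the elements $u_\alpha-1$ with $\alpha\in\pi_n(F,s)$. Parallel transport preserves these ideals.

\begin{lemma}\label{lem:idem}
If {\normalfont(T)} holds, or if {\normalfont(N)} fails, then $I_s=(1-e_s)$ for a unique idempotent $e_s\in B_s$.
\end{lemma}

\begin{proof}
It suffices to prove $I_s=I_s^2$, because a finitely generated idempotent ideal is generated by a unique idempotent. The assignment $\alpha\mapsto u_\alpha-1$ is a homomorphism from $\pi_n(F,s)$ to the $K$-vector space $I_s/I_s^2$. Under (T) it vanishes, so $I_s=I_s^2$. If (N) fails, restrict $Z$ to the maps that are constant at $s$. This shows that $B_s$ is reduced. It is therefore a product of fields, in which every ideal is idempotent.
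\end{proof}

\begin{proposition}[Descent]\label{prop:descent}
Let $q:S\to S'$ have $(n-1)$-connected fibers, and suppose that the ideals $I_s$ of $Z$ for the map $q$ are generated by idempotents $1-e_s$. Then $Z$ has a weak pushforward $q_*Z$ with state spaces $\Par_qZ$.
\end{proposition}

\begin{proof}
The section $e$ is parallel by uniqueness. As in \cite{Sa}, let $eZ(M,\psi)$ be $Z(M,\psi)$ with $e$ inserted into every component of $M$, and let $eZ(\Sigma,\varphi)$ be the image of the idempotent thus assigned to the cylinder. By the rules of Section~\ref{sec:local}, $eZ$ is an $S$-theory. Moreover, $u_\alpha e_s=e_s$ for all $\alpha$ coming from the fiber of $q$.

We now use obstruction theory. A lift along $q$ extends over cells of dimension at most $n$, and a vertical homotopy between two lifts extends over cells of dimension at most $n-1$. Thus $\Lift_q(\varphi')$ is non-empty and connected for every $\varphi':\Sigma\to S'$. Furthermore, two lifts of $\psi':M\to S'$ that agree on $\partial M$ can be made to agree on the $(n-1)$-skeleton. They then differ on each $n$-cell by an element of $\pi_n$ of the fiber. Consequently,
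\begin{equation}\label{eq:indep}
eZ(M,\psi)\text{ depends only on }q\psi\text{ and }\psi|_{\partial M}.
\end{equation}

By \eqref{eq:indep}, loops in $\Lift_q(\varphi')$ act trivially on $eZ(\Sigma,\varphi)$ for each lift $\varphi$. Conversely, modifying the constant loop by $\alpha$ in one component of $\Sigma\times[0,1]$ gives a loop acting by $u_\alpha$. An invariant vector is therefore annihilated by $I_s$, acting through any component, and lies in $eZ(\Sigma,\varphi)$. So evaluation at $\varphi$ is an isomorphism $\Par_qZ(\Sigma,\varphi')\cong eZ(\Sigma,\varphi)$.

Using these isomorphisms, set $q_*Z(M,\psi'):=eZ(M,\psi)$ for any lift $\psi$. The boundary values of two lifts are vertically homotopic, and such a homotopy extends over $M$. Hence the definition is independent of $\psi$, by the intertwining property and \eqref{eq:indep}. Functoriality follows by choosing lifts that agree where the bordisms are glued. Homotopy invariance follows by lifting homotopies relative to the boundary. The monoidal structure is inherited from $eZ$, and cylinders act by the parallel transport of $\Par_qZ$.
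\end{proof}

\subsection{Integration over finite fibers}

Call a space \emph{$K$-finite} if it has finitely many components and finitely many non-trivial homotopy groups, each of finite order invertible in $K$. Locally constant functions on such a space can be integrated with respect to homotopy cardinality (Appendix~\ref{app:card}). In characteristic zero, the following construction is that of \cite{RS}, and for finite groups that of \cite{SW19}.

\begin{proposition}[Finite path integral]\label{prop:finite}
If $f:S\to T$ has $K$-finite fibers, then every $S$-theory $Z$ has a weak pushforward $W$ with state spaces $\Par_fZ$. It assigns to $(M,\psi):(\Sigma_0,\varphi_0)\to(\Sigma_1,\varphi_1)$ the map given by
\begin{equation}\label{eq:int}
\bigl(W(M,\psi)\sigma\bigr)(\xi_1)=\int_{\xi\in\Lift_f(\psi;\xi_1)}Z(M,\xi)\,\sigma(\xi|_{\Sigma_0})
\end{equation}
for $\sigma\in\Par_fZ(\Sigma_0,\varphi_0)$ and $\xi_1\in\Lift_f(\varphi_1)$.
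\end{proposition}

\begin{proof}
The extensions of a lift over a $j$-cell form either the empty space or a space equivalent to $\Omega^jF$, where $\Omega^0F=F$. By induction over cells, all spaces of lifts occurring here are $K$-finite.

By the intertwining property, the integrand is a parallel section of the pullback of $\varrho^Z_{\Sigma_1}$ to $\Lift_f(\psi)$. It is therefore locally constant on the fibers of $\Lift_f(\psi)\to\Lift_f(\varphi_1)$, and its integral is parallel in $\xi_1$. For a cylinder, the domain of integration is contractible, and \eqref{eq:int} is the parallel transport of $\Par_fZ$.

For a composable bordism $(M',\psi')$, the restriction map $\Lift_f(\psi\cup\psi';\xi_2)\to\Lift_f(\psi';\xi_2)$ is a fibration whose fiber over $\xi'$ is $\Lift_f(\psi;\xi'|_{\Sigma_1})$. Lemma~\ref{lem:fubini} and the functoriality of $Z$ give the gluing law. Disjoint unions give products of spaces of lifts, under which parallel sections and integrals are multiplicative. Finally, a homotopy of $\psi$ relative $\partial M$ induces an equivalence of spaces of lifts that preserves boundary values, and hence the integrand.
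\end{proof}

\subsection{Definition and properties}

Let $f$ satisfy (F), and assume that (T) holds or (N) fails. Consider the Moore--Postnikov factorization
\[
S\xrightarrow{\ q\ }S'\xrightarrow{\ f'\ }T
\]
in which the fibers of $f'$ are the $(n-1)$-types of the fibers of $f$. These are $K$-finite. The fibers of $q$ are $(n-1)$-connected and have the same $\pi_n$ as those of $f$.

\begin{definition}[Pushforward]
The \emph{pushforward} $f_*Z$ is obtained by applying Proposition~\ref{prop:descent} to $q$, which is possible by Lemma~\ref{lem:idem}, and then Proposition~\ref{prop:finite} to $f'$.
\end{definition}

Both steps are functorial in $Z$. By \eqref{eq:trans}, $f_*Z$ is a weak pushforward with state spaces $\Par_fZ$.

There is a description that does not mention the factorization. Call a bordism $M:\Sigma_0\to\Sigma_1$ \emph{elementary} if it is a cylinder over $\Sigma_1$ with at most one handle, of index $j\le n-1$, attached to its incoming side. For $\xi:M\to S$, put
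\[
w_f(\xi):=\prod_{i=j+1}^{n-1}|\pi_i(F,\xi(c))|^{(-1)^{i-j}},
\]
where $c$ is the center of the handle and $F$ is the fiber through $\xi(c)$. If there is no handle, put $w_f(\xi):=1$.

\begin{lemma}\label{lem:determine}
A monoidal family of isomorphisms between the state spaces of two $T$-theories is an isomorphism of theories as soon as it commutes with all elementary bordisms.
\end{lemma}

\begin{proof}
A bent cylinder $\Sigma\sqcup\overline\Sigma\to\emptyset$ has a handle decomposition without $n$-handles. So the family respects evaluations. It then respects coevaluations, which are determined by the evaluations. An $n$-handle $\emptyset\to S^{n-1}$ is a coevaluation followed by a $0$-handle. Thus the family commutes with handles of every index, and hence with all bordisms.
\end{proof}

\begin{proposition}[Handle formula]\label{prop:handle}
On an elementary bordism,
\begin{equation}\label{eq:handle}
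\bigl(f_*Z(M,\psi)\sigma\bigr)(\xi_1)=\sum_{[\xi]\in\pi_0\Lift_f(\psi;\xi_1)}w_f(\xi)\,Z(M,\xi)\,\sigma(\xi|_{\Sigma_0}).
\end{equation}
This formula determines $f_*Z$, and $f_*$ commutes with base change.
\end{proposition}

\begin{proof}
The case without a handle is clear. Otherwise, $M$ arises up to homotopy from $\Sigma_1$ by attaching a $j$-cell. Since $j\le n-1$, the map $\Lift_f(\psi;\xi_1)\to\Lift_{f'}(\psi;q\xi_1)$ is bijective on components. The $i$-th homotopy group of its target at $q\xi$ is $\pi_{i+j}(F,\xi(c))$ if $i+j\le n-1$, and trivial otherwise. So the weight of this component is $w_f(\xi)$.

Every component of $M$ meets $\Sigma_0$. The insertions of $e$ can therefore be moved to $\Sigma_0$, where they fix the values of $\sigma$. This proves \eqref{eq:handle}. The formula is unchanged under base change, so the remaining claims follow from Lemma~\ref{lem:determine}.
\end{proof}

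\subsection{The composition law}

Let $S\xrightarrow{f}T\xrightarrow{g}U$ both satisfy (F) and (T). For $s\in S$ there is a fiber sequence $F_f\to F_{gf}\to F_g$. Let $d(s)$ be the order of the image $D$ of the connecting map $\pi_nF_g\to\pi_{n-1}F_f$. It is locally constant on $S$ and invertible in $K$. Define an $S$-theory $\mathcal E$ with all state spaces equal to $K$ by
\[
\mathcal E(M,\psi):=\prod_{M'}d(\psi|_{M'})^{(-1)^{n-1}\chi(M',\,M'\cap\Sigma_1)},
\]
where $M'$ runs over the components of $M:\Sigma_0\to\Sigma_1$. This is functorial because the relative Euler characteristic is additive under gluing.

\begin{theorem}[Composition law]\label{thm:comp}
The map $gf$ satisfies {\normalfont(F)} and {\normalfont(T)}, and there is a natural isomorphism
\[
g_*f_*Z\cong(gf)_*(Z\otimes\mathcal E).
\]
If $\pi_n$ vanishes for the fibers of $g$, then $\mathcal E$ is trivial.
\end{theorem}

\begin{proof}
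Condition (F) follows from the long exact homotopy sequence. The kernel $J$ of $\pi_nF_g\to D$ satisfies $J\otimes K=0$, because $\operatorname{Tor}(D,K)=0$. The exact sequence $\pi_nF_f\to\pi_nF_{gf}\to J\to0$ now gives (T).

The state spaces of the two sides are identified by \eqref{eq:trans}. By Lemma~\ref{lem:determine}, it suffices to compare the two sides on a handle of index $j\le n-1$. Apply \eqref{eq:handle} twice to $g_*f_*Z$, and collect the terms belonging to one class $[\xi]\in\pi_0\Lift_{gf}(\psi;\xi_1)$. They are indexed by an orbit $O$ of the group
\[
\pi_1\bigl(\Lift_g(\psi;f\xi_1),f\xi\bigr)\cong\pi_{j+1}F_g
\]
on $\pi_0\Lift_f(f\xi;\xi_1)$, whose stabilizer is the image of $\pi_{j+1}F_{gf}$. All these terms are equal, and their total weight is $|O|\,w_f(\xi)\,w_g(f\xi)$.

For $j=n-1$ we have $|O|=d$. For $j<n-1$, count elements in the exact sequence
\[
1\to D\to\pi_{n-1}F_f\to\pi_{n-1}F_{gf}\to\pi_{n-1}F_g\to\dots\to\pi_{j+1}F_{gf}\to\pi_{j+1}F_g\to O\to\star .
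\]
In both cases we find
\[
|O|\,w_f(\xi)\,w_g(f\xi)=d^{(-1)^{n-1-j}}\,w_{gf}(\xi).
\]
The first factor on the right is $\mathcal E(M,\xi)$, because $\chi(M,\Sigma_1)=(-1)^j$.
\end{proof}

\section{Topological field theories with nilpotent local operators}\label{sec:nil}

In this section we prove Theorem~\ref{thm:nil}. For $n=2$ one can take the Frobenius algebra $K[x]/(x^2)$. In higher dimensions we linearize the cohomology of bordisms, taken in all degrees at once. The Mayer--Vietoris sequence makes this functorial up to a scalar, which a second tensor factor will cancel.

Let $L$ denote total cohomology with some fixed coefficients, and let $N=M'\circ M$ be glued along $\Sigma$. Write $\delta:L(M)\times L(M')\to L(\Sigma)$ for the difference of the restrictions and $C$ for its cokernel. The Mayer--Vietoris sequence reads
\begin{equation}\label{eq:MV}
0\to C\to L(N)\to L(M)\times_{L(\Sigma)}L(M')\to0 .
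\end{equation}

\subsection{Positive characteristic}

A span $V_0\leftarrow A\to V_1$ of finite sets defines a map $[A]:\Z[V_0]\to\Z[V_1]$, whose matrix entry at $(v_0,v_1)$ counts the elements of $A$ over $(v_0,v_1)$. Composition of these maps corresponds to the fiber product of spans.

Let $L=H^*(-;\F_p)$. For $M:\Sigma_0\to\Sigma_1$, let $R(M)$ be the image of $L(M)$ in $L(\Sigma_0)\times L(\Sigma_1)$.

\begin{proposition}\label{prop:charp}
The assignments
\[
Y(\Sigma):=\Z[L(\Sigma)]\otimes\Z[L(\Sigma)],\qquad Y(M):=[L(M)]\otimes[R(M)]
\]
define an ordinary theory over $\Z$. Over a field $K$ of characteristic $p$, its algebra of local operators is a product of $p^2$ copies of $K[s,t]/(s^p,t^p)$.
\end{proposition}

\begin{proof}
Cylinders and disjoint unions are clearly respected. By \eqref{eq:MV},
\[
[L(N)]=|C|\,[L(M')]\,[L(M)],
\]
and $R(N)$ is the composite of the linear relations $R(M)$ and $R(M')$. The latter fact gives
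\[
[R(M')]\,[R(M)]=|C'|\,[R(N)],\qquad C':=\{y\in L(\Sigma)\mid(0,y)\in R(M),\ (y,0)\in R(M')\}.
\]
By Poincar\'e--Lefschetz duality, $R(M)$ is its own annihilator for the cup product pairing on $L(\partial M)$. Hence $(0,y)\in R(M)$ if and only if $y$ annihilates the image of $L(M)$ in $L(\Sigma)$. The same holds for $M'$. So $C'$ is the annihilator of the image of $\delta$, and $|C'|=|C|$. This proves $Y(N)=Y(M')Y(M)$.

Write elements of $L(S^{n-1})=H^0\times H^{n-1}$ as pairs. For the pair of pants $P$, the group $L(P)\cong R(P)$ is the relation
\begin{equation}\label{eq:pants}
\bigl((a,x),(a,y)\bigr)\longmapsto(a,x+y).
\end{equation}
The algebra of local operators is thus the tensor square of $K^{\F_p}\otimes K[\F_p]$, with the pointwise product on the first factor and convolution on the second. In characteristic $p$ we have $K[\F_p]\cong K[s]/(s^p)$.
\end{proof}

\subsection{Characteristic zero}

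Let $\chr K=0$. We replace finite groups by compact abelian complex Lie groups, which need not be connected. A span $V_0\xleftarrow{r_0}A\xrightarrow{r_1}V_1$ of holomorphic homomorphisms defines
\[
[A]:=(r_1)_!\,r_0^*:H^*(V_0;K)\to H^*(V_1;K),
\]
where the Gysin map uses the complex orientations. All dimensions are even. Hence $[A]$ is an even map, and products of spans give tensor products of maps.

\begin{lemma}\label{lem:spans}\leavevmode
\begin{enumerate}
\item Let $\tilde A\to A$ be a surjective holomorphic homomorphism with kernel $C$. Then $[\tilde A]=|C|\,[A]$ if $C$ is finite, and $[\tilde A]=0$ otherwise.
\item Let $A$ and $A'$ be spans composable at $V$. Then $[A'][A]=[A\times_VA']$ if the difference map $A\times A'\to V$ has finite cokernel, and $[A'][A]=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $[A]$ depends linearly on the image of the fundamental class of $A$ in $H_*(V_0\times V_1;K)$. This gives (a).

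If the cokernel in (b) is finite, the two maps to $V$ are transversal, and the claim is base change for Gysin maps. Otherwise, some element $v$ of the identity component of $V$ lies outside the image of the difference map. Translating $A\to V$ by $v$ does not change its homotopy class and makes its image disjoint from that of $A'$. So the composite vanishes.
\end{proof}

Let $E=\mathbb C/\Z[i]$, on which $\Z/2$ acts by inversion. A map $\varphi$ from a manifold to $B(\Z/2)$ defines a local system $E_\varphi$, and we now take $L=H^*(-;E_\varphi)$. Cellular cochains show that this is a compact abelian complex Lie group with Lie algebra $H^*(-;\mathbb C_\varphi)$. Restrictions and connecting maps are holomorphic. Write $\bar L$ for the finite group of components of $L$.

\begin{proposition}\label{prop:super}
The assignments
\[
X(\Sigma,\varphi):=H^*(L(\Sigma);K)\otimes H^0(\bar L(\Sigma);K),\qquad
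X(M,\psi):=\frac{|\bar L(\Sigma_1)|}{|\bar L(M)|}\,[L(M)]\otimes[\bar L(M)]
\]
define a $B(\Z/2)$-theory with values in $\sVect_K$. Its restriction to constant maps has a local operator $\nu\neq0$ with $\nu^2=0$.
\end{proposition}

\begin{proof}
Cylinders and homotopy invariance are clear, and the K\"unneth isomorphism provides the symmetric monoidal structure. Consider $N=M'\circ M$. If $C$ is infinite, then $X(N)$ and $X(M')X(M)$ both vanish by \eqref{eq:MV} and Lemma~\ref{lem:spans}.

Let $C$ be finite. The same lemma gives $[L(N)]=|C|\,[L(M')][L(M)]$. The map $\delta$ is surjective on identity components. Therefore the induced map $\bar\delta$ on groups of components has cokernel $C$, and $\ker\delta\to\ker\bar\delta$ is surjective. By \eqref{eq:MV}, the map $\bar L(N)\to\ker\bar\delta$ is then surjective as well. Its kernel has order
\[
\kappa=\frac{|\bar L(N)|}{|\ker\bar\delta|}=\frac{|\bar L(N)|\,|\bar L(\Sigma)|}{|\bar L(M)|\,|\bar L(M')|\,|C|},
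\]
and $[\bar L(N)]=\kappa\,[\bar L(M')][\bar L(M)]$. Multiplying the scalars gives $X(N)=X(M')X(M)$.

For constant maps, $L(S^{n-1})=E\times E$, and $L(P)$ is the connected group \eqref{eq:pants}. Thus $X(S^{n-1})=H^*(E)\otimes H^*(E)$, with the cup product on the first factor and the Pontryagin product on the second. If $\omega$ generates $H^2(E)$, then $\nu=\omega\otimes\omega$ is even and non-zero, and $\nu^2=0$.
\end{proof}

In dimension three, the orbifold construction removes the odd states.

\begin{proposition}\label{prop:kummer}
For $n=3$, the pushforward $Y$ of $X$ along $B(\Z/2)\to\star$ takes values in $\Vect_K$, and $Y(S^2)$ contains $\nu$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a connected closed surface with a map $\varphi$. The exact sequence $0\to\Z[i]\to\mathbb C\to E\to0$ identifies $\bar L(\Sigma)$ with the torsion of $H^*(\Sigma;\Z[i]_\varphi)$. In the standard cell structure, with one $0$-cell and one $2$-cell, each differential is a row or column with entries in $\{0,\pm2\}$. Hence $\bar L(\Sigma)$ is annihilated by $2$.

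The non-trivial automorphism of the double cover defined by $\varphi$ acts on $L(\Sigma)$ by inversion. It therefore fixes $\bar L(\Sigma)$ pointwise. On each component of $L(\Sigma)$ it is the inversion of a torus followed by a translation, so it acts on $H^k(L(\Sigma);K)$ by $(-1)^k$. The invariant states are thus even. Consequently $Y(\Sigma)$ is purely even, and so are the state spaces of disconnected surfaces.

In particular, $Y(S^2)$ is the even part of $X(S^2)$. The pair of pants is simply connected, so for it the domain of integration in \eqref{eq:int} is contractible. The product of $Y(S^2)$ is therefore the restriction of that of $X(S^2)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:nil}.

\begin{remark}
The theory of Proposition~\ref{prop:kummer} assigns to a closed connected $3$-manifold the number
\[
\frac12\sum_{\psi\in H^1(M;\Z/2)}|H^*(M;E_\psi)|,
\]
where infinite groups count as zero. It has $\dim Y(S^2)=8$ and $\dim Y(\mathbb T^2)=128+3\cdot256=896$. These agree, as they must, with its values $16/2$ on $S^2\times S^1$ and $7\cdot256/2$ on $\mathbb T^3$. The example is modeled on the Rozansky--Witten theory of a Kummer orbifold.
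\end{remark}

\section{Obstructions to the pushforward}

\subsection{Finiteness}

\begin{proposition}\label{prop:fin}
Let $F$ be a fiber of an integrable map. If $n=2$, assume that its fundamental groups are finite. Then $\pi_kF$ is finite for $0\le k\le n-1$.
\end{proposition}

\begin{proof}
Apply the definition to the trivial theory and the base change $F\to\star$. The space of parallel sections over $\Sigma$ is the space of functions on $[\Sigma,F]$. So this set is finite, and so is $[A,F]$ for every homotopy retract $A$ of a closed $(n-1)$-manifold. Taking a point for $A$ shows that $\pi_0F$ is finite.

For $n\ge3$, a wedge of $m$ circles is a homotopy retract of the connected sum of $m$ copies of $S^1\times S^{n-2}$. Thus $\pi_1F$ has finitely many conjugation orbits on $m$-tuples, for every $m$. By Lemma~\ref{lem:group} it is finite. For $2\le k\le n-1$, the sphere $S^k$ is a retract of $S^k\times\mathbb T^{n-1-k}$. So $\pi_kF/\pi_1F$ is finite, and hence $\pi_kF$ is finite.
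\end{proof}

\subsection{Duality}

The following is Turaev's construction of primitive theories \cite[I.2.1]{Tu}, with local operators in place of scalars.

\begin{lemma}[Twisting]\label{lem:twist}
Let $Y$ be an ordinary theory with algebra of local operators $B$, and let $\omega\in H^n(S;B^\times)$. There is an $S$-theory $Y^\omega$ with $Y^\omega(\Sigma,\varphi)=Y(\Sigma)$ and the following property. For connected $\Sigma$, a loop $\gamma:\Sigma\times S^1\to S$ acts by the local operator $\langle\gamma^*\omega,[\Sigma\times S^1]\rangle$.
\end{lemma}

\begin{proof}
Represent $\omega$ by a singular cocycle, and fix a fundamental cycle on each connected closed $(n-1)$-manifold. On each component of a bordism $(M,\psi)$, choose a relative fundamental cycle $c$ whose boundary is given by the fixed cycles. Define $Y^\omega(M,\psi)$ by inserting $\omega(\psi_*c)$ into that component.

Two choices of $c$ differ by a boundary. A homotopy of $\psi$ relative $\partial M$ also changes $\psi_*c$ by a boundary, since $H_n(\partial M)=0$. Identity cylinders receive the insertion $1$, since $H_n(\Sigma)=0$. Under gluing, the cycles add and the insertions multiply. For a loop, the cycle on the cylinder closes up to a fundamental cycle of $\Sigma\times S^1$.
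\end{proof}

Let $\Z_K$ be the image of $\Z$ in $K$, and put $\Gamma:=\Z_K^{\,n+1}$.

\begin{proposition}[Failure of duality]\label{prop:obstruction}
Assume {\normalfont(N)}. Let $F$ be a space, $1\le k\le n$, and let $b\in H^k(F;K)$ pair non-trivially with some $\alpha:S^k\to F$. Then some theory with target $F\times B\Gamma$ has no weak pushforward to $B\Gamma$.
\end{proposition}

\begin{proof}
\emph{The theory.} Let $Y$ and $\nu$ be as in (N). The theory $Y\otimes Y$ has the local operators $\nu_1=\nu\otimes1$ and $\nu_2=1\otimes\nu$. Denote by $x_1,\dots,x_{n-1},z_1,z_2\in H^1(B\Gamma;K)$ the coordinate classes. Define classes in $H^n(F\times B\Gamma;K)$ by
\[
\omega_0:=b\,x_k\cdots x_{n-1},\qquad\omega_j:=z_j\,x_1\cdots x_{n-1}\quad(j=1,2).
\]
Let $\omega$ be the image of $(\omega_0,\omega_1,\omega_2)$ under the coefficient homomorphism
\[
(a_0,a_1,a_2)\longmapsto(1+a_0\nu_1\nu_2)(1+a_1\nu_1)(1+a_2\nu_2),
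\]
and put $Z:=(Y\otimes Y)^\omega$.

\emph{Its parallel sections.} Let $\Sigma=\mathbb T^{n-1}$ and $U:=Y(\Sigma)\otimes Y(\Sigma)$. Let $\varphi:\Sigma\to B\Gamma$ send the coordinate circles to the first $n-1$ generators of $\Gamma$. The space of lifts of $\varphi$ is $\Map(\Sigma,F)$.

On a loop in this space, $\omega_1$ and $\omega_2$ vanish, so the loop acts on $U$ by $1+a_0\nu_1\nu_2$ for some $a_0\in K$. Each component of $\Map(\Sigma,F)$ therefore contributes to the parallel sections either $U$ or
\[
U_0:=\ker(\nu_1\nu_2:U\to U).
\]
The second case does occur. Consider the loop
\[
\Sigma\times S^1\longrightarrow\mathbb T^{k-1}\times S^1\longrightarrow S^k\xrightarrow{\ \alpha\ }F,
\]
in which the first map keeps the first $k-1$ coordinates of $\Sigma$ and the second has degree one. For this loop, $a_0=\pm\langle b,\alpha\rangle\ne0$.

Now suppose that $W$ is a weak pushforward of $Z$. Since $W(\Sigma,\varphi)$ is finite-dimensional,
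\begin{equation}\label{eq:W}
W(\Sigma,\varphi)\cong U^{\oplus l}\oplus U_0^{\oplus m}\qquad\text{for some }l\ge0,\ m\ge1 .
\end{equation}
Let $\gamma_1,\gamma_2$ be the loops at $\varphi$ in $\Map(\Sigma,B\Gamma)$ given by the last two generators of $\Gamma$. Lift $\gamma_j$ to a loop that is constant in the direction of $F$. On this loop $\omega_j$ evaluates to $\pm1$ and the other two classes vanish. So $\gamma_j$ acts on every summand of \eqref{eq:W} by $1\pm\nu_j$.

\emph{The defect.} For a finite-dimensional representation $Q$ of $\Lambda:=\langle\gamma_1,\gamma_2\rangle$, put
\[
\df Q:=\dim Q_\Lambda-\dim Q^\Lambda ,
\]
ignoring any grading. This number is additive, and $\df Q^*=-\df Q$.

As a module over $A:=K[\nu]/(\nu^2)$, we have $Y(\Sigma)\cong A^{\oplus r}\oplus K^{\oplus r'}$. We claim that $r\ge1$. Two insertions into $S^n$ define a non-degenerate pairing on the local operators. Hence $S^n$, with $\nu$ and a suitable second operator inserted, has a non-zero value. The torus $\Sigma$ embeds in $S^n$ as a separating hypersurface, and $\nu$ can be moved into its collar. So $\nu$ acts non-trivially on $Y(\Sigma)$, as claimed.

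The module $U$ is a sum of $r^2$ copies of $A\otimes A$ and of copies of $A\otimes K$, $K\otimes A$ and $K\otimes K$. Each of these has defect zero. Passing to $U_0$ replaces each copy of $A\otimes A$ by its radical, spanned by $\nu_1,\nu_2,\nu_1\nu_2$, and leaves the other summands unchanged. The radical has two-dimensional coinvariants and one-dimensional invariants. Therefore
\[
\df W(\Sigma,\varphi)=mr^2>0 .
\]
The whole computation applies equally to $\overline\Sigma$, so $\df W(\overline\Sigma,\varphi)>0$ as well. But by \eqref{eq:dual} these two numbers add up to zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (F) and (T) are stable under base change. So Section~\ref{sec:push} proves (a). It also shows that (F) alone implies integrability if (N) fails.

Conversely, let $f$ be integrable and let $F$ be a fiber. By Proposition~\ref{prop:fin}, $\pi_kF$ is finite for $k\le n-1$. If (N) fails, then $\chr K=0$ by Theorem~\ref{thm:nil}, and (F) follows. It remains to deduce (F) and (T) when (N) holds. By Theorem~\ref{thm:nil}, this covers the cases in (b) and the case $n=2$.

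Suppose that some component $F_0$ of $F$ violates (F) or (T), and let $k\le n$ be the least degree in which it does. We find a finite covering $\tilde F\to F_0$ and a class $b\in H^k(\tilde F;K)$ that is non-zero on $\pi_k\tilde F$.
\begin{itemize}
\item If $k=1$, then $p=\chr K$ divides $|\pi_1F_0|$. Take a covering with fundamental group $\Z/p$, and let $b$ be the inclusion $\Z/p\to K$.
\item If $k\ge2$, take the universal covering. Its homotopy groups below degree $k$ are finite of order invertible in $K$, and $\pi_k\tilde F\otimes K\ne0$. By Serre's Hurewicz theorem \cite{Se}, the kernel and cokernel of $\pi_k\tilde F\to H_k(\tilde F;\Z)$ are torsion groups whose elements have order invertible in $K$. So this map becomes an isomorphism after tensoring with $K$, and the universal coefficient theorem provides $b$.
\end{itemize}
By Proposition~\ref{prop:obstruction}, some theory $Z$ with target $\tilde F\times B\Gamma$ has no weak pushforward to $B\Gamma$. The map $c:\tilde F\times B\Gamma\to F\times B\Gamma$ has finite discrete fibers, so $c_*Z$ exists. By \eqref{eq:trans}, a weak pushforward of $c_*Z$ to $B\Gamma$ would also be one of $Z$. Since $F\times B\Gamma\to B\Gamma$ is the base change of $f$ along a constant map, this contradicts integrability.
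\end{proof}

\subsection{Dimension one and morphisms of groups}\label{sec:groups}

\begin{example}[Dimension one]\label{ex:one}
A one-dimensional $T$-theory is the same as a flat bundle of finite rank over $T$, see \cite[I.1.4]{Tu}. We claim that for $n=1$, a map is integrable if and only if its fibers have finitely many components and all finite-dimensional representations of their fundamental groups $\pi$ are semisimple.

If so, the fiberwise invariants of a bundle and of its dual are finite-dimensional and dual to each other, and they define a weak pushforward. Conversely, $\pi_0$ must be finite as in Proposition~\ref{prop:fin}. If some representation is not semisimple, then there is a non-split surjection $Q\to K$ onto the trivial representation. View it as a square-zero endomorphism $\nu$ of $V=Q\oplus K$, and let $a\in\Z_K$ act by $1+a\nu$. This action is trivial on $V^\pi$ and non-trivial on $V_\pi=((V^*)^\pi)^*$. So the base change to $B\Z_K$ violates \eqref{eq:dual}.
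\end{example}

\begin{corollary}\label{cor:groups}
Let $\lambda:G\to H$ be a morphism of discrete groups. Assume that $n\ge3$, or that $\ker\lambda$ is finite and $n\ge1$. Then $BG\to BH$ is integrable if and only if $\lambda(G)$ has finite index in $H$ and $\ker\lambda$ is finite of order invertible in $K$.
\end{corollary}

\begin{proof}
The fiber is a disjoint union of copies of $B\ker\lambda$ indexed by $H/\lambda(G)$. For $n\ge2$, condition (T) holds automatically, and Theorem~\ref{thm:main} applies. For $n=1$, use Example~\ref{ex:one} and Maschke's theorem.
\end{proof}

For finite groups and $n\ge2$, the counterexamples stay within the setting of \cite{SW19}. If $p=\chr K$ divides $|G|$, the proof of Theorem~\ref{thm:main} gives a theory with no weak pushforward along the projection $G\times(\Z/p)^{n+1}\to(\Z/p)^{n+1}$. The auxiliary group can be dispensed with if one asks that the orbifold retain the product of invariant local operators.

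\begin{proposition}\label{prop:perm}
Let $n\ge3$, let $G$ be finite, and suppose that $p=\chr K$ divides $|G|$. There is a $BG$-theory $Z$ with values in $\Vect_K$ such that the algebra $Z(S^{n-1})^G$ is not Frobenius. Hence it is not the algebra of local operators of any ordinary theory.
\end{proposition}

\begin{proof}
Let $Z$ evaluate the theory $Y$ of Proposition~\ref{prop:charp} on total spaces of $G$-bundles, as in the cover construction recalled in \cite{SW20}. Then $Z(S^{n-1})=Y(S^{n-1})^{\otimes G}$, with $G$ permuting the factors. The graded algebra
\[
A:=\bigl(K[s,t]/(s^p,t^p)\bigr)^{\otimes G}
\]
is a $G$-stable direct factor. It suffices to show that $A^G$ is not Frobenius.

Since $A$ has a $G$-invariant Frobenius form, the dual of $A^G$ is the $A^G$-module $A_G$. If $A^G$ were Frobenius, this module would be cyclic. By the grading and Nakayama's lemma it would be generated by the class of $1$, so $A^G\to A_G$ would be surjective. In degree one, however, $A$ is $K[G]^{\oplus2}$, and there this map is zero because $|G|=0$ in $K$.
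\end{proof}

\appendix

\section{Homotopy cardinality}\label{app:card}

Following \cite{Qu}, the integral of a locally constant function $h$ from a $K$-finite space $X$ to a $K$-vector space is
\[
\int_Xh:=\sum_{[x]\in\pi_0X}w(X,x)\,h(x),\qquad w(X,x):=\prod_{i\ge1}|\pi_i(X,x)|^{(-1)^i}\in K^\times .
\]
By the long exact homotopy sequence, the total space of a fibration with $K$-finite base and $K$-finite fibers is $K$-finite. The next lemma is proved in characteristic zero in \cite[Section~2.1]{RS}, and the argument carries over.

\begin{lemma}[Fubini]\label{lem:fubini}
For a fibration $X\to X'$ with $K$-finite base and $K$-finite fibers $X_y$,
\[
\int_Xh=\int_{y\in X'}\int_{X_y}h .
\]
\end{lemma}

\begin{proof}
Let $x\in X_y$. The components of $X_y$ contained in the component of $x$ in $X$ are mutually homotopy equivalent. Their number $m$ is the index of the image of $\pi_1(X,x)$ in $\pi_1(X',y)$. The long exact sequence gives $w(X,x)=m\,w(X',y)\,w(X_y,x)$. Multiply by $h(x)$ and sum over $\pi_0X$.
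\end{proof}

\section{A finiteness criterion for groups}

We use two published results.
\begin{itemize}
\item Every finite subgroup of a simple locally finite group embeds into a finite simple section of that group. This is the existence of Kegel covers \cite[Chapter~4]{KW}.
\item Only finitely many finite simple groups have exponent dividing a given integer. This follows from \cite{Jo} and the classification of finite simple groups.
\end{itemize}
Together they bound the orders of the finite subgroups of a simple locally finite group of finite exponent. Such a group is therefore finite.

\begin{lemma}\label{lem:group}
A group $G$ with finitely many orbits on $G^m$ under simultaneous conjugation, for every $m$, is finite.
\end{lemma}

\begin{proof}
As $y$ runs through $\langle x_1,\dots,x_m\rangle$, the tuples $(x_1,\dots,x_m,y)$ are pairwise non-conjugate. So $G$ is locally finite. Having finitely many conjugacy classes, it has finite exponent and finitely many normal subgroups.

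Let $N$ be the smallest normal subgroup of finite index. It has finitely many conjugacy classes too. If $N\ne1$, it therefore has a maximal proper normal subgroup $N'$. The simple group $N/N'$ is locally finite of finite exponent, hence finite. The normal core of $N'$ in $G$ then has finite index and is smaller than $N$, a contradiction. Thus $N=1$.
\end{proof}

\end{document}
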